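# ON THE VALUE OF OPTIMAL STOPPING GAMES WITHOUT INTEGRABILITY

Claude

*Autonomous unpublished manuscript*

We show that an optimal stopping game with ordered, right-continuous pay-offs has a value as soon as its expected pay-off is defined. The filtration and the time horizon are arbitrary, and no Markov property or uniform integrability is assumed. In particular, this settles the finite horizon problem left open by Ekström and Villeneuve. If the pay-offs are not ordered, the same statement holds in randomized stopping times. We also give conditions under which the seller has an optimal stopping time. Two examples show the limits of the results.

**1. Introduction.** Let $(\Omega,\mathcal F,\mathbb P)$ be a complete probability space with a filtration $(\mathcal F_t)_{t\ge0}$ satisfying the usual conditions, and put $\mathcal F_\infty:=\mathcal F$. Write $\mathcal T$ for the set of $[0,\infty]$-valued stopping times and $\mathcal T_\theta:=\{\sigma\in\mathcal T:\sigma\ge\theta\}$. A game is given by three real-valued progressively measurable processes $L,U,Z$ and a real random variable $\xi$. We set $L_\infty=U_\infty=Z_\infty:=\xi$. A buyer picks $\tau\in\mathcal T$, a seller picks $\gamma\in\mathcal T$, and the buyer receives from the seller

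$$\Pi(\tau,\gamma):=L_\tau\mathbb 1_{\{\tau<\gamma\}}+U_\gamma\mathbb 1_{\{\gamma<\tau\}}+Z_\tau\mathbb 1_{\{\tau=\gamma\}}.$$

Games with a finite horizon $T$ are included: map $[0,T]$ increasingly onto $[0,\infty]$ and take $\xi=Z_T$. The pay-offs are *ordered* if $L\le Z\le U$.

The expected pay-off $R(\tau,\gamma):=\mathbb E\Pi(\tau,\gamma)\in[-\infty,\infty]$ is *defined* unless $\mathbb E\Pi(\tau,\gamma)^+=\mathbb E\Pi(\tau,\gamma)^-=\infty$. If it is defined for all pairs, as it is for nonnegative pay-offs, we may form

$$\underline V:=\sup_\tau\inf_\gamma R(\tau,\gamma)\quad\text{and}\quad\overline V:=\inf_\gamma\sup_\tau R(\tau,\gamma).$$

Always $\underline V\le\overline V$. In the case of equality the game has the *value* $V:=\underline V$, which may be infinite. We call $\gamma$ *$\varepsilon$-optimal for the seller* if $R(\tau,\gamma)\le\underline V+\varepsilon$ for all $\tau$, and *optimal* if this holds with $\varepsilon=0$.

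Lepeltier and Maingueneau [9] proved that the value exists for bounded, ordered, right-continuous pay-offs. Laraki and Solan [8], following Touzi and Vieille [10], removed the order by letting the players randomize. They also observed that boundedness can be relaxed to the condition that

$$\{|L_\sigma|+|U_\sigma|+|Z_\sigma|:\sigma\in\mathcal T\}\ \text{ is uniformly integrable.}\tag{1.1}$$

Condition (1.1), or a stronger one, also underlies the results for strong Markov processes in [3] and for nonlinear expectations in [6]. Semicontinuous pay-offs are treated in [5] and [7] under conditions of Mokobodzki type.

Much less is known when (1.1) fails, as it does for the perpetual game call option. Ekström and Villeneuve [4] considered perpetual games in which $L=Z\le U$ are discounted nonnegative continuous functions of a one-dimensional diffusion. They proved that the value exists and that the seller has an optimal stopping time, and they asked whether finite horizon games also have values. Their method rests on concavity and is one-dimensional. De Angelis, Gensbittel and Villeneuve [1] obtained the same two conclusions for a particular game call on a two-dimensional diffusion.

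Below we prove that (1.1) can be dropped altogether. *If the pay-offs are ordered, $L$ is upper semicontinuous from the right, $U$ is lower semicontinuous from the right, and $R$ is defined for all pairs, then the game has a value* (Theorem 2.7). *If $L$ and $U$ are right-continuous, not necessarily ordered, and $R$ is defined for all pairs of randomized stopping times, then the game has a value in randomized stopping times* (Theorem 4.4). The requirement that $R$ be defined cannot be evaded by assigning a fixed meaning to $\infty-\infty$.

The proofs use only standard facts about stopping times (see [2]) and no earlier existence theorem for games. We do borrow three devices. The first is the use of times at which the conditional value comes within $\varepsilon$ of a pay-off, as in [9]. The second is to work with families of random variables indexed by stopping times, as in [7]. The third, from [8], is to cut an unordered game at the first time when $L\ge U$ and to avoid ties by stopping uniformly in a short interval.

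The paper is organized as follows. Section 2 treats ordered pay-offs. In Section 3 we construct an optimal stopping time for the seller and answer the question of [4]. Section 4 treats unordered pay-offs. Section 5 contains a game without a value, and a game whose value cannot be found by truncating the pay-offs.

**2. The value of a game with ordered pay-offs.** Relations between random variables hold almost surely, and $\mathbb E[Y;A]:=\mathbb E(Y\mathbb 1_A)$. For $A\in\mathcal F_\sigma$, the stopping time $\sigma_A$ equals $\sigma$ on $A$ and $\infty$ elsewhere. Elements of $\mathcal T_\theta$ can be *pasted* along a countable $\mathcal F_\theta$-measurable partition. An essential infimum is attained along a countable subfamily. In particular, the essential infimum of a family of stopping times is a stopping time, and it is the limit of a decreasing sequence from the family if the family is closed under minima.

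LEMMA 2.1. *If $R$ is defined for all pairs, then either $\mathbb E\Pi(\tau,\gamma)^-<\infty$ for all pairs or $\mathbb E\Pi(\tau,\gamma)^+<\infty$ for all pairs.*

PROOF. Suppose that $\mathbb E\Pi(\tau,\gamma)^+=\mathbb E\Pi(\tau',\gamma')^-=\infty$, and put $\rho:=\tau\wedge\gamma$, $\rho':=\tau'\wedge\gamma'$. On $\mathcal F_{\rho\wedge\rho'}$ consider the infinite measures

$$\mu(A):=\mathbb E[\Pi(\tau,\gamma)^+;A],\qquad\nu(A):=\mathbb E[\Pi(\tau',\gamma')^-;A].$$

It suffices to find $A$ with $\mu(A)=\nu(A^c)=\infty$, since $R$ is then undefined for the pair equal to $(\tau,\gamma)$ on $A$ and to $(\tau',\gamma')$ on $A^c$.

Let $C:=\{\rho\le\rho'\}$. The variable $\Pi(\tau,\gamma)\mathbb 1_C$ is finite and $\mathcal F_{\rho\wedge\rho'}$-measurable, so $\mu$ is $\sigma$-finite on $C$. Likewise $\nu$ is $\sigma$-finite on $C^c$. If $\mu(C)=\infty$, then $C$ contains two disjoint sets of infinite $\mu$-measure. Their complements cover $\Omega$, so one of the two sets serves as $A$. The case $\nu(C^c)=\infty$ is symmetric. In the remaining case take $A=C^c$. □

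Replacing $(L,U,Z,\xi)$ by $(-U,-L,-Z,-\xi)$ interchanges the players. We may therefore concentrate on the first alternative, which says that

$$\mathbb E(L_\sigma^-+U_\sigma^-+Z_\sigma^-)<\infty\quad\text{for every }\sigma\in\mathcal T.\tag{2.1}$$

No uniform bound is implied. Nevertheless, uniform integrability is automatic along sequences converging from the right.

LEMMA 2.2. *Let $Y$ be real-valued, progressively measurable and lower semicontinuous from the right, with a terminal value $Y_\infty$, and let $\mathbb EY_\sigma^-<\infty$ for every $\sigma\in\mathcal T$. If $\sigma_n\in\mathcal T_\theta$ and $\sigma_n\to\theta$, then $(Y_{\sigma_n}^-)$ is uniformly integrable. Consequently,*

$$\liminf_n\mathbb E[Y_{\sigma_n};A]\ge\mathbb E[Y_\theta;A],\qquad A\in\mathcal F.$$

PROOF. Let $A_n:=\{Y_{\sigma_n}^->Y_\theta^-+1\}\in\mathcal F_{\sigma_n}$. Almost surely only finitely many $A_n$ occur, and $\sigma_n>\theta$ on $A_n$. It is enough to prove that $\mathbb E[Y_{\sigma_n}^-;A_n]\to0$.

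Suppose that this expectation exceeds some $\delta>0$ for infinitely many $n$. The sets

$$B_{n,m}:=A_n\cap\bigcap_{k\ge m}\big(\{\sigma_k\le\sigma_n\}\setminus A_k\big)$$

belong to $\mathcal F_{\sigma_n}$ and increase to $A_n$ as $m\to\infty$. Hence we can choose $n_1<m_1\le n_2<m_2\le\cdots$ with $\mathbb E[Y_{\sigma_{n_j}}^-;B_{n_j,m_j}]>\delta$ for all $j$. These sets are disjoint, since $B_{n_j,m_j}$ does not meet $A_{n_i}$ for $i>j$. The stopping time $\sigma$ equal to $\sigma_{n_j}$ on $B_{n_j,m_j}$ for each $j$, and to $\infty$ elsewhere, has $\mathbb EY_\sigma^-=\infty$. This is a contradiction.

The last assertion follows from Fatou's lemma. □

Assume (2.1). We define the conditional lower value

$$W(\theta):=\operatorname*{ess\,sup}_{\tau\in\mathcal T_\theta}\operatorname*{ess\,inf}_{\gamma\in\mathcal T_\theta}\mathbb E[\Pi(\tau,\gamma)\mid\mathcal F_\theta],\tag{2.2}$$

and we put $w:=\mathbb EW(0)$. For stopping times $\sigma\le\rho$, let

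$$G^\rho(\sigma):=U_\sigma\mathbb 1_{\{\sigma<\rho\}}+W(\rho)\mathbb 1_{\{\sigma=\rho\}}.$$

The next lemma requires neither order nor path regularity.

LEMMA 2.3. *Let $\theta\in\mathcal T$ and $\varepsilon>0$.*

(a) *We have $L_\theta\wedge Z_\theta\le W(\theta)\le U_\theta\vee Z_\theta$, and $W(\theta)=W(\theta')$ on $\{\theta=\theta'\}$ for every $\theta'\in\mathcal T$.*

(b) *There is $\tau\ge\theta$ such that $\mathbb E[\Pi(\tau,\gamma)\mid\mathcal F_\theta]\ge W(\theta)-\varepsilon$ on $\{\gamma\ge\theta\}$ for all $\gamma\in\mathcal T$. In particular, $w\le\underline V$.*

(c) *For every $\tau\ge\theta$ there is $\gamma\in\mathcal T_\theta$ with $\mathbb E[\Pi(\tau,\gamma)\mid\mathcal F_\theta]\le W(\theta)+\varepsilon$.*

(d) *For every $\rho\in\mathcal T_\theta$ there is $\sigma\in\mathcal T$ with $\theta\le\sigma\le\rho$ and $\mathbb E[G^\rho(\sigma)\mid\mathcal F_\theta]\le W(\theta)+\varepsilon$.*

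PROOF. The bounds in (a) come from the choices $\tau=\theta$ and $\gamma=\theta$. On $A:=\{\theta=\theta'\}$, conditioning on $\mathcal F_\theta$ and on $\mathcal F_{\theta'}$ agree, and $\sigma_A\in\mathcal T_{\theta'}$ for every $\sigma\in\mathcal T_\theta$, and conversely. This gives the rest of (a).

Since $W(\theta)$ is finite, (b) and (c) follow by taking a countable family which attains the essential supremum or infimum, and pasting according to the first member satisfying the required bound.

For (d), take $\tau\ge\rho$ from (b) at time $\rho$ and a reply $\gamma$ from (c) at time $\theta$, both with $\varepsilon/2$. Since $\Pi(\tau,\gamma)=U_\gamma$ on $\{\gamma<\rho\}$, the time $\sigma:=\gamma\wedge\rho$ has the required property. □

Until the statement of Theorem 2.7 we assume (2.1) and that

$$L\le Z\le U\quad\text{and}\quad U\text{ is lower semicontinuous from the right.}\tag{2.3}$$

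Thus $L_\theta\le W(\theta)\le U_\theta$. For $\varepsilon\ge0$ define

$$\gamma_\varepsilon:=\operatorname{ess\,inf}\{\theta\in\mathcal T:U_\theta\le W(\theta)+\varepsilon\}.\tag{2.4}$$

LEMMA 2.4. *We have $U_{\gamma_\varepsilon}\le W(\gamma_\varepsilon)+\varepsilon$. For every $\sigma\in\mathcal T$ we have $U_\sigma>W(\sigma)+\varepsilon$ on $\{\sigma<\gamma_\varepsilon\}$.*

PROOF. The family in (2.4) contains $\infty$ and is closed under minima, so it contains a sequence $\theta_n\downarrow\theta:=\gamma_\varepsilon$. Given $\delta>0$, Lemma 2.3(d) provides $\theta\le\sigma_n\le\theta_n$ with

$$\mathbb E[U_{\sigma_n}\mid\mathcal F_\theta]\le\mathbb E[G^{\theta_n}(\sigma_n)\mid\mathcal F_\theta]+\varepsilon\le W(\theta)+\varepsilon+\delta.$$

Integrate over sets in $\mathcal F_\theta$ on which $W(\theta)$ is bounded and apply Lemma 2.2. This gives the first claim. For the second, note that $\sigma_A$ belongs to the family when $A=\{U_\sigma\le W(\sigma)+\varepsilon\}$. □

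We measure the seller's loss from stopping at $\theta$ by

$$c(\theta):=\mathbb E[U_\theta-W(\theta)]\in[0,\infty].$$

Then $c(\infty)=0$, $c(\gamma_\varepsilon)\le\varepsilon$ and $c(\theta\wedge\theta')\le c(\theta)+c(\theta')$. Considering the events $\{\tau<\gamma\}$ and $\{\gamma\le\tau\}$ separately, we obtain

$$R(\tau,\gamma)\le\mathbb EW(\tau\wedge\gamma)+c(\gamma).\tag{2.5}$$

Put $J(\rho):=\inf_{\sigma\le\rho}\mathbb EG^\rho(\sigma)$. By Lemma 2.3(d), $J(\rho)\le\mathbb EW(\sigma)$ for all $\sigma\le\rho$, and in particular $J(\rho)\le w$. If $J(\rho)$ is finite, it follows that

$$\mathbb EG^\rho(\sigma)=\mathbb EW(\sigma)+c(\sigma_{\{\sigma<\rho\}})\ge J(\rho)+c(\sigma_{\{\sigma<\rho\}}),\qquad\sigma\le\rho.\tag{2.6}$$

PROPOSITION 2.5. *If $\sup_\sigma\mathbb EU_\sigma^-<\infty$, then $\underline V=\overline V=w$.*

PROOF. We must show that $\overline V\le w$, so we may assume that $w<\infty$. Fix $\varepsilon>0$. We claim that there are $\kappa\in\mathcal T$, $k\in\mathbb N$ and $\delta>0$ such that $c(\kappa)<\varepsilon$ and

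$$\mathbb E(U_{\sigma\wedge\kappa}^--k)^+\le\varepsilon\quad\text{whenever }c(\sigma)<\delta.\tag{2.7}$$

Suppose not, and put $\kappa_0:=\infty$. Given $\kappa_{k-1}$ with $c(\kappa_{k-1})<\varepsilon$, the failure of (2.7) for $(\kappa_{k-1},k,\varepsilon-c(\kappa_{k-1}))$ yields $\kappa_k:=\sigma\wedge\kappa_{k-1}$ with

$$c(\kappa_k)<\varepsilon\quad\text{and}\quad\mathbb E(U_{\kappa_k}^--k)^+>\varepsilon.$$

The sequence $(\kappa_k)$ decreases, and $(U_{\kappa_k}^-)$ is not uniformly integrable. This contradicts Lemma 2.2 and proves the claim.

Let $\gamma:=\gamma_\varepsilon\wedge\kappa$, so that $c(\gamma)\le2\varepsilon$, and let $\rho\le\gamma$ be a stopping time. By assumption $J(\rho)$ is finite. Take a minimizing sequence $\sigma_n$ for $J(\rho)$, and put $B_n:=\{\sigma_n<\rho\}$ and $\sigma_n':=(\sigma_n)_{B_n}$. By (2.6) and Lemma 2.4,

$$\varepsilon\,\mathbb P(B_n)\le c(\sigma_n')\to0.$$

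On $B_n$ we have $\sigma_n'\wedge\kappa=\sigma_n$. Hence (2.7) gives $\mathbb E[U_{\sigma_n}^-;B_n]\le k\mathbb P(B_n)+\varepsilon$ for large $n$. As $W(\rho)^-$ is integrable,

$$w\ge J(\rho)=\lim_n\big(\mathbb E[U_{\sigma_n};B_n]+\mathbb E[W(\rho);B_n^c]\big)\ge\mathbb EW(\rho)-\varepsilon.\tag{2.8}$$

Taking $\rho=\tau\wedge\gamma$ and using (2.5), we get $R(\tau,\gamma)\le w+3\varepsilon$ for all $\tau$. □

Proposition 2.5 already covers all nonnegative pay-offs. To remove its hypothesis, we make the seller commit to a deadline. For $\kappa\in\mathcal T$, the *game stopped at $\kappa$* is obtained by setting all three pay-off processes equal to $U_\kappa$ on $[\kappa,\infty]$. It again satisfies (2.1) and (2.3), and we mark its data with a superscript $\kappa$. Since $\Pi(\tau,\gamma\wedge\kappa)\le\Pi^\kappa(\tau,\gamma)$, we have

$$\overline V\le\overline V^\kappa.\tag{2.9}$$

LEMMA 2.6. *Assume that $\sup_\sigma\mathbb EU_\sigma^-=\infty$ and $\underline V<a<\infty$. Then for every $n$ there is $\kappa\in\mathcal T$ with $\underline V^\kappa<a$ and $\mathbb EU_\kappa^-\ge n$.*

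PROOF. *Step 1.* Let $m(\theta):=\sup_{\sigma\ge\theta}\mathbb EU_\sigma^-$. If $\sigma\ge\theta\wedge\theta'$, then $U_\sigma^-\le U_{\sigma\vee\theta}^-+U_{\sigma\vee\theta'}^-$. So the family $\{\theta:m(\theta)<\infty\}$, which contains $\infty$, is closed under minima. Let $\theta_j$ in this family decrease to its essential infimum $\eta$.

If $m(\eta)=\infty$, there are $\sigma_j\ge\eta$ with $\mathbb EU_{\sigma_j}^-\ge m(\theta_j)+j$. Then $\mathbb EU_{\sigma_j\wedge\theta_j}^-\ge j$, contrary to Lemma 2.2. Hence $m(\eta)<\infty$, and

$$m(\theta)=\infty\iff\mathbb P(\theta<\eta)>0.$$

In particular, $\mathbb P(\eta>0)>0$.

*Step 2.* Call $(s,A)$ a *cell* if $s\in[0,\infty)$, $A\in\mathcal F_s$, $A\subset\{\eta>s\}$ and $\mathbb P(A)>0$. For a cell, $m(s_A)=\infty$, so some $\sigma\ge s_A$ has $\mathbb E[U_\sigma^-;A]\ge1$. There cannot be infinitely many cells with disjoint sets $A$, because the infimum of the corresponding times $\sigma$ would violate (2.1).

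It follows that there is a cell $(s,A)$ such that, for every finite $t\ge s$, the set

$$A_t:=A\cap\{\eta>t\}$$

is null or an atom of $\mathcal F_t$. Indeed, otherwise every cell would contain two disjoint cells. Keeping one and splitting the other repeatedly would give infinitely many disjoint cells. Fix such a cell, and put $A_\infty:=\varnothing$.

We claim that for each $\sigma\in\mathcal T_s$ there is a constant $t\in[s,\infty]$ such that

$$\sigma=t\ \text{ on }A_t\quad\text{and}\quad\sigma\ge\eta\ \text{ on }A\setminus A_t.\tag{2.10}$$

Let $t$ be the infimum of the rationals $q\ge s$ with $\mathbb P(A_q\cap\{\sigma\le q\})>0$. Then $\sigma\ge t\wedge\eta$ on $A$. For each such $q$ we have $\sigma\le q$ on all of the atom $A_q$. Letting $q\downarrow t$ gives $\sigma\le t$ on $A_t$, and (2.10) follows.

*Step 3.* Fix $\varepsilon>0$ with $\underline V+3\varepsilon<a$, and put

$$f(t):=\mathbb E[U_t;A_t]+\mathbb E[W(\eta);A\setminus A_t].$$

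We show that there is $t$ with

$$\mathbb P(A_t)>0\quad\text{and}\quad f(t)\le\mathbb E[W(s);A]+\varepsilon.\tag{2.11}$$

The right-hand side is finite, since $A=A_s$ is an atom of $\mathcal F_s$. Lemma 2.3(d), with $\theta=s$ and $\rho=\eta\vee s$, together with (2.10), gives some $t\in[s,\infty]$ satisfying the second condition in (2.11).

If $A_t$ is null for this $t$, then $W(\eta)$ is integrable on $A$. Moreover, (2.10) gives

$$\infty=m(s_A)\le\sup_{r\ge s}\mathbb E[U_r^-;A_r]+m(\eta).$$

Since $U_r$ is constant on $A_r$, the function $f$ is unbounded below on $\{r:\mathbb P(A_r)>0\}$. Thus (2.11) can be met in this case too.

*Step 4.* Fix $t$ as in (2.11). Since $m(t_{A_t})=\infty$, there is $\kappa\ge t_{A_t}$ with $\mathbb EU_\kappa^-\ge n$. Note that $\Pi^\kappa=\Pi$ off $A_t$. It remains to prove that

$$\inf_\gamma R^\kappa(\tau,\gamma)\le\underline V+3\varepsilon\quad\text{for every }\tau\in\mathcal T.\tag{2.12}$$

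If $\tau<t$ on $A_t$, then $\Pi^\kappa(\tau,\cdot)=\Pi(\tau,\cdot)$ and (2.12) is clear. Otherwise $\tau\ge t$ on the atom $A_t$. Then $\tau\ge s$ on the atom $A$, and (2.10) shows that $\tau\ge\eta$ on $A\setminus A_t$. Let $\tau'$ equal $\tau$ off $A$, and on $A$ let it equal the stopping time given by Lemma 2.3(b) at time $s$.

Take any $\gamma\in\mathcal T$. If $\gamma<s$ on $A$, then $R^\kappa(\tau,\gamma)=R(\tau',\gamma)$. Otherwise $\gamma\ge s$ on $A$. In that case define $\gamma'$ to be $\gamma$ off $A$ and $t$ on $A_t$. On $A\setminus A_t\in\mathcal F_\eta$, let $\gamma'$ be the reply to $\tau\vee\eta$ given by Lemma 2.3(c) at time $\eta$. Then $\gamma'\in\mathcal T$, and

$$\begin{aligned}R^\kappa(\tau,\gamma')&\le\mathbb E[\Pi(\tau,\gamma);A^c]+f(t)+\varepsilon\\&\le\mathbb E[\Pi(\tau,\gamma);A^c]+\mathbb E[W(s);A]+2\varepsilon\le R(\tau',\gamma)+3\varepsilon.\end{aligned}$$

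Taking the infimum over $\gamma$ proves (2.12). □

THEOREM 2.7. *Let $L\le Z\le U$, where $L$ is upper semicontinuous from the right and $U$ is lower semicontinuous from the right. If $R(\tau,\gamma)$ is defined for all $\tau,\gamma\in\mathcal T$, then $\underline V=\overline V$. Under (2.1), the semicontinuity of $L$ is not needed.*

PROOF. By Lemma 2.1 and symmetry, it suffices to treat the case where (2.1) and (2.3) hold. Let $\underline V<a<\infty$ and $\kappa_0:=\infty$. As long as $\sup_\sigma\mathbb EU_{\sigma\wedge\kappa_{n-1}}^-=\infty$, apply Lemma 2.6 to the game stopped at $\kappa_{n-1}$. This gives $\kappa_n\le\kappa_{n-1}$ with

$$\underline V^{\kappa_n}<a\quad\text{and}\quad\mathbb EU_{\kappa_n}^-\ge n.$$

By Lemma 2.2, the construction must end after finitely many steps. We thus reach $\kappa$ with $\underline V^\kappa<a$ and $\sup_\sigma\mathbb EU_{\sigma\wedge\kappa}^-<\infty$. Proposition 2.5 and (2.9) give

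$$\overline V\le\overline V^\kappa=\underline V^\kappa<a.$$

Since $a>\underline V$ was arbitrary, the game has a value. □

REMARK. Some regularity from the right is needed even for bounded deterministic games. If $L_t=Z_t=U_t=\sin(1/t)$ for $t>0$, $(L_0,Z_0,U_0)=(-1,0,1)$ and $\xi=0$, then $\underline V=-1$ and $\overline V=1$.

In Section 4 we use the following conditional form of the theorem.

COROLLARY 2.8. *Assume (2.1) and (2.3). For $\theta\in\mathcal T$ and $\varepsilon>0$ there is $\gamma\in\mathcal T_\theta$ such that $\mathbb E[\Pi(\tau,\gamma)\mid\mathcal F_\theta]\le W(\theta)+\varepsilon$ for all $\tau\in\mathcal T_\theta$.*

PROOF. Define $\overline W(\theta)$ by interchanging the two operations in (2.2). Then $W(\theta)\le\overline W(\theta)\le U_\theta$, and pasting gives the counterparts of Lemma 2.3(b) and (c) for $\overline W$.

Let $A:=\{\theta<\infty,\ U_\theta\le n\}$. Restart the game at $\theta$, with filtration $(\mathcal F_{\theta+t})$ and with all pay-offs multiplied by $\mathbb 1_A$. By (b), (c) and their counterparts, this game has lower value $\mathbb E[W(\theta);A]$ and upper value $\mathbb E[\overline W(\theta);A]$. These agree by Theorem 2.7. Since $n$ is arbitrary, $\overline W(\theta)=W(\theta)$, and the counterpart of (b) provides $\gamma$. □

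**3. Existence of an optimal stopping time for the seller.** The time $\gamma^*:=\gamma_0$ from (2.4) is the earliest stopping time at which the conditional value equals $U$. It is the non-Markovian form of the hitting time used in [4].

THEOREM 3.1. *Assume (2.3), and let $\{L_\sigma^-:\sigma\in\mathcal T\}$ be uniformly integrable, as it is for nonnegative pay-offs. Then $\gamma_\varepsilon$ is $\varepsilon$-optimal for the seller for every $\varepsilon>0$. If, in addition,*

$$\liminf_nU_{\sigma_n}\ge U_\sigma\quad\text{whenever }\sigma_n\uparrow\sigma\text{ in }\mathcal T,\tag{3.1}$$

*then $\gamma^*$ is optimal for the seller.*

PROOF. Proposition 2.5 applies, so $V=w$, and we may assume that $w<\infty$. By (2.5), it suffices to show in each case that

$$\mathbb EW(\rho)\le w\quad\text{for all stopping times }\rho\le\gamma_\varepsilon.\tag{3.2}$$

For $\varepsilon>0$, take $\sigma_n$ and $B_n$ as in the proof of Proposition 2.5. Again $\mathbb P(B_n)\to0$, and now $\mathbb E[U_{\sigma_n}^-;B_n]\to0$ by uniform integrability. Thus (2.8) holds without the term $-\varepsilon$.

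For $\varepsilon=0$, we show that the infimum $J(\rho)$ is attained. Let $e(\sigma):=\mathbb EG^\rho(\sigma)-J(\rho)\ge0$. The identity

$$G^\rho(\sigma\wedge\sigma')+G^\rho(\sigma\vee\sigma')=G^\rho(\sigma)+G^\rho(\sigma')$$

gives $e(\sigma\wedge\sigma')\le e(\sigma)+e(\sigma')$. By (2.3), (3.1) and $W(\rho)\le U_\rho$, the map $G^\rho$ is almost surely lower semicontinuous along monotone sequences of stopping times. Since $G^\rho(\sigma)\ge L_\sigma$, Fatou's lemma shows that $e$ is lower semicontinuous along such sequences.

Choose $\sigma_n\le\rho$ with $e(\sigma_n)\le2^{-n}$. Then $e(\inf_{k\ge n}\sigma_k)\le2^{1-n}$, so $\sigma:=\liminf_n\sigma_n$ has $e(\sigma)=0$. By (2.6), $c(\sigma_{\{\sigma<\rho\}})=0$, and Lemma 2.4 forces $\sigma=\rho$. Hence $\mathbb EW(\rho)=J(\rho)\le w$. □

The following consequence answers the question in [4].

COROLLARY 3.2. *Let $X$ be an adapted, càdlàg, quasi-left-continuous process in a metric space. Let $0\le g_1\le g_2$ be continuous functions of time and space, and let $0<T\le\infty$. Consider the game with horizon $T$ in which*

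$$L_t=Z_t=g_1(t,X_t),\qquad U_t=g_2(t,X_t),$$

*with $\xi=g_1(T,X_T)$ if $T<\infty$ and $\xi=0$ if $T=\infty$. This game has a value, and $\gamma^*$ is optimal for the seller.*

PROOF. Only (3.1) needs to be checked. On $\{\sigma<T\}$ it follows from quasi-left-continuity. On $\{\sigma=T\}$ it follows from quasi-left-continuity and $g_1\le g_2$ if $T<\infty$, and from $g_2\ge0$ if $T=\infty$. □

REMARK. The buyer need not have an optimal stopping time in this setting; see [4], Section 5.1. Interchanging the players in that example shows that the uniform integrability in Theorem 3.1 cannot simply be omitted from its second assertion.

REMARK. The description of the value by concave functions in [4] has the following counterpart. Consider families of $\mathcal F_\theta$-measurable variables $S(\theta)\ge L_\theta$, with $S(\theta)=S(\theta')$ on $\{\theta=\theta'\}$, such that each $\theta$ admits $\gamma\in\mathcal T_\theta$ with

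$$S(\gamma)\ge U_\gamma\quad\text{and}\quad\mathbb E[S(\rho)\mid\mathcal F_\theta]\le S(\theta)\ \text{ for }\theta\le\rho\le\gamma.$$

Under all the assumptions of Theorem 3.1, $W$ is the smallest such family. Indeed, $\Pi(\tau,\gamma)\le S(\tau\wedge\gamma)$ gives $W\le S$. That $W$ itself qualifies follows from Lemma 2.4 and (3.2), applied to the game restarted at $\theta$ and restricted to sets in $\mathcal F_\theta$.

**4. The value of a game with unordered pay-offs.** We now drop the order and assume that $L$ and $U$ are right-continuous. As in [8], a *randomized stopping time* is a measurable map $\tau:[0,1]\times\Omega\to[0,\infty]$ with $\tau(u,\cdot)\in\mathcal T$ for all $u$. The players use independent uniform variables $u$ and $v$, independent of $\mathcal F$. Expectations, including those conditional on $\mathcal F_\theta$, also integrate over $u$ and $v$. One uniform variable encodes a sequence of independent ones, so countable mixtures of randomized stopping times are again randomized stopping times.

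Suppose that $R$ is defined for all randomized pairs. Then $\mathbb E\Pi^+$ and $\mathbb E\Pi^-$ cannot both be unbounded on $\mathcal T\times\mathcal T$. For otherwise we could choose pairs $(\tau_n,\gamma_n)$, $n\ge1$, with $\mathbb E\Pi^+\ge4^n$ for even $n$ and $\mathbb E\Pi^-\ge4^n$ for odd $n$. If each player used the $n$th time with probability $2^{-n}$, then $R$ would be undefined. By symmetry we therefore assume that

$$\sup_{\tau,\gamma\in\mathcal T}\mathbb E\Pi(\tau,\gamma)^-<\infty.\tag{4.1}$$

By Fubini's theorem, the same bound holds for randomized pairs, and a guarantee against all elements of $\mathcal T$ is also a guarantee against all randomized stopping times.

In this section $W(\theta)$ is defined by (2.2) with $\tau\ge\theta$ *randomized* and $\gamma\in\mathcal T_\theta$. Lemma 2.3 holds with the same proof, with $\tau$ randomized in (b) and (c). In particular, $w=\mathbb EW(0)$ is at most the lower value in randomized stopping times.

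LEMMA 4.1. *We have $W(\theta)\ge L_\theta\wedge(U_\theta\vee Z_\theta)$ for all $\theta\in\mathcal T$.*

PROOF. By Lemma 2.3(a), it suffices to show that $W(\theta)\ge Y_\theta$, where $Y:=L\wedge U$. Let $\tau_n:=\theta+u/n$, and let $\gamma_n$ be a reply from Lemma 2.3(c). A tie at a finite time has probability zero, so $\Pi(\tau_n,\gamma_n)\ge Y_{\tau_n\wedge\gamma_n}$.

Let $W(\theta)$ be bounded on $A\in\mathcal F_\theta$. By Fubini's theorem there are $u_n\in[0,1]$ such that $\sigma_n:=(\theta+u_n/n)\wedge\gamma_n$ satisfies $\mathbb E[Y_{\sigma_n};A]\le\mathbb E[W(\theta)+\varepsilon;A]$. Now apply Lemma 2.2. □

The corresponding upper bound $W\le L\vee U$ holds for bounded games but fails in general; see Section 5.2. The reason is that the buyer may be able to make any delay infinitely costly. Call $\rho\in\mathcal T$ *explosive* if there is a randomized $\tau\ge\rho$ such that

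$$\mathbb E[\Pi(\tau,\gamma)\mid\mathcal F_\rho]=\infty\quad\text{on }\{\gamma>\rho\}\text{ for every }\gamma\in\mathcal T.\tag{4.2}$$

The time $\infty$ is trivially explosive.

LEMMA 4.2. *Fix $\theta\in\mathcal T$, let $\zeta$ be the essential infimum of the explosive times in $\mathcal T_\theta$, and let $\rho\in\mathcal T_\theta$.*

(a) *We have $W(\zeta)=U_\zeta\vee Z_\zeta$.*

(b) *For every randomized $\tau\ge\rho$ there is $\gamma\in\mathcal T_\rho$ such that, on $\{\rho<\zeta\}$, we have $\gamma>\rho$ and $\mathbb E[\Pi(\tau,\gamma)\mid\mathcal F_\rho]<\infty$.*

(c) *We have $W(\rho)\le L_\rho\vee U_\rho$ on $\{\rho<\zeta\}$.*

PROOF. (a) Write $\zeta=\inf_n\rho_n$, where $\rho_n$ is explosive with $\tau_n$ as in (4.2). Let $\tau$ be a mixture of the $\tau_n$ with positive weights. Let $\gamma\in\mathcal T$, and let $A\in\mathcal F_\zeta$ be a nonnull subset of $\{\gamma>\zeta\}$. For some $n$, the set $A\cap\{\gamma>\rho_n\}\in\mathcal F_{\rho_n}$ is nonnull, so $\mathbb E[\Pi(\tau,\gamma);A]=\infty$. Hence (4.2) holds for $\zeta$ and $\tau$.

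Let the buyer use $\tau$ with probability $p\in(0,1)$ and $\zeta_{\{Z_\zeta\ge U_\zeta\}}$ otherwise. Against $\gamma\in\mathcal T_\zeta$, the conditional pay-off is infinite on $\{\gamma>\zeta\}$. On $\{\gamma=\zeta\}$ it is at least

$$(1-p)(U_\zeta\vee Z_\zeta)+p(U_\zeta\wedge Z_\zeta).$$

Let $p\downarrow0$ and use the upper bound in Lemma 2.3(a).

(b) By pasting, the family of sets

$$\{\gamma>\rho\}\cap\{\mathbb E[\Pi(\tau,\gamma)\mid\mathcal F_\rho]<\infty\},\qquad\gamma\in\mathcal T_\rho,$$

is closed under countable unions. It therefore has an almost surely largest member $C$. By maximality, $\rho_{C^c}$ is explosive, with $\tau_{C^c}$ in (4.2). So $\zeta\le\rho$ on $C^c$.

(c) Let $\tau\ge\rho$ be randomized, and take $\gamma$ from (b). Choose $s_n\downarrow0$ with $\mathbb P(\tau=\rho+s_n<\infty)=0$, and put

$$\gamma_n:=\gamma\wedge(\rho+s_n)_{\{U_{\rho+s_n}\le U_\rho+1\}}.$$

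Then $\Pi(\tau,\gamma_n)\le\Pi(\tau,\gamma)\vee(U_\rho+1)$, and this bound has finite conditional expectation on $\{\rho<\zeta\}$. On that set $\gamma_n=\rho+s_n$ for large $n$, so

$$\Pi(\tau,\gamma_n)\to L_\rho\mathbb 1_{\{\tau=\rho\}}+U_\rho\mathbb 1_{\{\tau>\rho\}}.$$

The conditional reverse Fatou lemma gives $\limsup_n\mathbb E[\Pi(\tau,\gamma_n)\mid\mathcal F_\rho]\le L_\rho\vee U_\rho$ there. As $\tau$ was arbitrary, (c) follows. □

The seller will play in rounds. The pay-off of a round that ends at $\theta'\in\mathcal T$ is

$$\Pi_{\theta'}(\tau,\gamma):=\Pi(\tau,\gamma)\mathbb 1_{\{\tau\wedge\gamma<\theta'\}}+W(\theta')\mathbb 1_{\{\tau\wedge\gamma\ge\theta'\}}.$$

LEMMA 4.3. *For $\theta\in\mathcal T$ and $\varepsilon>0$ there are $\theta'\in\mathcal T_\theta$ and a randomized $\gamma\ge\theta$ such that*

$$\mathbb E[\Pi_{\theta'}(\tau,\gamma)\mid\mathcal F_\theta]\le W(\theta)+3\varepsilon\quad\text{for all }\tau\in\mathcal T_\theta,\tag{4.3}$$

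$$\mathbb E[1+|W(\theta')|;\ \theta'<\infty]\le\varepsilon.\tag{4.4}$$

PROOF. Let $\zeta$ be as in Lemma 4.2, and define

$$H_t:=\begin{cases}(U_t\vee Z_t)\wedge(U_t\vee L_t),&t<\zeta,\\U_t\vee Z_t,&t\ge\zeta.\end{cases}$$

*Step 1.* We find a stopping time $\rho$ with $\theta\le\rho\le\zeta$ such that

$$\mathbb E[L_\tau\mathbb 1_{\{\tau<\rho\}}+H_\rho\mathbb 1_{\{\tau\ge\rho\}}\mid\mathcal F_\theta]\le W(\theta)+\varepsilon\quad\text{for all }\tau\in\mathcal T_\theta.\tag{4.5}$$

Let $\kappa:=\zeta\wedge\inf\{t\ge\theta:L_t\ge U_t\}$. On $[\theta,\kappa)$ we have $L<U=H$. On $\{\kappa<\zeta\}$, right-continuity gives $L_\kappa\ge U_\kappa$. Thus $W(\kappa)\ge H_\kappa$ by Lemmas 4.1 and 4.2(a).

Consider the auxiliary game whose pay-offs vanish before $\theta$, are given by $L'=L$ and $Z'=U'=U$ on $[\theta,\kappa)$, and all equal $H_\kappa$ on $[\kappa,\infty]$. It satisfies (2.1) and (2.3). Let $W'$ be its conditional lower value in the sense of Section 2.

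Given $\tau\in\mathcal T_\theta$, put $\lambda:=\tau\wedge\kappa$. Then $L'_\tau\le W(\lambda)$, by Lemma 4.1 and the bound on $W(\kappa)$. Hence

$$\Pi'(\tau,\sigma_{\{\sigma<\lambda\}})\le G^\lambda(\sigma)\quad\text{for }\theta\le\sigma\le\lambda,$$

and Lemma 2.3(d) shows that $W'(\theta)\le W(\theta)$. Let $\gamma'$ be given by Corollary 2.8 for the auxiliary game, and put $\rho:=\gamma'\wedge\kappa$. The integrand in (4.5) equals $\Pi'(\tau,\gamma')$, so (4.5) holds.

*Step 2.* Let $B:=\{H_\rho<U_\rho\vee Z_\rho\}\in\mathcal F_\rho$. On $B$ we have $\rho<\zeta$ and $H_\rho=L_\rho\vee U_\rho$. The stopping time

$$\alpha:=\zeta\wedge\inf\{t\ge\rho:L_t\vee U_t>L_\rho\vee U_\rho+\varepsilon\}$$

exceeds $\rho$ on $B$. Take $\hat\tau\ge\alpha$ from Lemma 2.3(b) at time $\alpha$, with error $1$. Take $\hat\gamma$ from Lemma 4.2(b) for $\rho$ and $\hat\tau$, and put $\sigma:=\hat\gamma\wedge\alpha$. Then $\sigma>\rho$ on $B$.

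On $B\cap\{\hat\gamma<\alpha\}$, Lemma 4.2(c) gives $W(\sigma)\le H_\rho+\varepsilon$. On $\{\hat\gamma\ge\alpha\}$ we have $W(\sigma)\le1+\mathbb E[\Pi(\hat\tau,\hat\gamma)\mid\mathcal F_\alpha]$. Since $W(\sigma)^-$ is integrable, it follows that

$$\mathbb E[|W(\sigma)|\mid\mathcal F_\rho]<\infty\quad\text{on }B.$$

By conditional dominated convergence there is an $\mathcal F_\rho$-measurable $\delta$, with values in $\{1,1/2,1/3,\ldots\}$ on $B$ and equal to $0$ off $B$, such that $C:=B\cap\{\sigma\le\rho+\delta\}\in\mathcal F_\sigma$ satisfies

$$\mathbb E[(1+|W(\sigma)|+|H_\rho|)\mathbb 1_C\mid\mathcal F_\rho]\le\varepsilon.\tag{4.6}$$

*Step 3.* Put $\theta':=\sigma_C$ and $\gamma:=\rho+\delta v$. Then (4.4) follows from (4.6). Let $\tau\in\mathcal T_\theta$. On $\{\tau<\rho\}$ we have $\Pi_{\theta'}(\tau,\gamma)=L_\tau$. On $\{\tau\ge\rho\}$ there are three cases.

Off $B$, we have $\gamma=\rho$ and $\theta'=\infty$, so $\Pi_{\theta'}(\tau,\gamma)\le U_\rho\vee Z_\rho=H_\rho$.

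On $B\cap\{\tau\wedge\gamma<\sigma\}$, there is almost surely no tie and the game ends in $[\rho,\alpha)$, so $\Pi_{\theta'}(\tau,\gamma)\le H_\rho+\varepsilon$.

On $B\cap\{\tau\wedge\gamma\ge\sigma\}$, the event $C$ occurs and $\Pi_{\theta'}(\tau,\gamma)=W(\sigma)$.

Altogether,

$$\Pi_{\theta'}(\tau,\gamma)\le L_\tau\mathbb 1_{\{\tau<\rho\}}+H_\rho\mathbb 1_{\{\tau\ge\rho\}}+\varepsilon+(|W(\sigma)|+|H_\rho|)\mathbb 1_C.$$

Now (4.3) follows from (4.5) and (4.6). □

THEOREM 4.4. *Let $L$ and $U$ be right-continuous, and let $Z$ be progressively measurable. If $R(\tau,\gamma)$ is defined for all pairs of randomized stopping times, then*

$$\sup_\tau\inf_\gamma R(\tau,\gamma)=\inf_\gamma\sup_\tau R(\tau,\gamma),$$

*where $\tau$ and $\gamma$ range over the randomized stopping times.*

PROOF. We may assume (4.1) and $w<\infty$. Fix $\varepsilon>0$. It suffices to construct a randomized $\gamma$ with $R(\tau,\gamma)\le w+3\varepsilon$ for all $\tau\in\mathcal T$.

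Put $\theta_0:=0$ and $\varepsilon_k:=2^{-k-1}\varepsilon$. Applying Lemma 4.3 to $\theta_k$ and $\varepsilon_k$, we obtain $\theta_{k+1}$ and a randomized time $\gamma^k$. Let the $\gamma^k$ use independent uniform variables $v_k$, and define

$$\gamma:=\inf_k(\gamma^k)_{\{\gamma^k<\theta_{k+1}\}}.$$

Fix $\tau\in\mathcal T$, and put $Q_k:=\Pi_{\theta_k}(\tau,\gamma)$, so that $Q_0=W(0)$. For fixed $v_0,\ldots,v_{k-1}$, the event

$$D_k:=\{\tau\wedge\gamma\ge\theta_k\}=\{\tau\ge\theta_k\}\cap\bigcap_{j<k}\{\gamma^j\ge\theta_{j+1}\}$$

belongs to $\mathcal F_{\theta_k}$ and does not depend on $v_k$. Off $D_k$ we have $Q_{k+1}=Q_k$. On $D_k$ we have

$$Q_k=W(\theta_k)\quad\text{and}\quad Q_{k+1}=\Pi_{\theta_{k+1}}(\tau\vee\theta_k,\gamma^k).$$

Hence (4.3) gives $\mathbb EQ_{k+1}\le\mathbb EQ_k+3\varepsilon_k$, and so $\mathbb EQ_k\le w+3\varepsilon$ for all $k$.

By (4.4), almost surely $\theta_k=\infty$ for large $k$, and then $Q_k=\Pi(\tau,\gamma)$. Moreover, for $k\ge1$,

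$$Q_k^-\le\Pi(\tau,\gamma)^-+\sum_{j\ge1}|W(\theta_j)|\mathbb 1_{\{\theta_j<\infty\}},$$

and the right-hand side is integrable by (4.1) and (4.4). Fatou's lemma yields $R(\tau,\gamma)\le w+3\varepsilon$. □

**5. Two examples.** In both examples the filtration is the usual augmentation of the one described.

5.1. *A game with undefined expected pay-offs.* One might hope to remove the integrability requirement left in Theorem 2.7 by fixing $b\in[-\infty,\infty]$ and declaring $R(\tau,\gamma):=b$ whenever $R(\tau,\gamma)$ is undefined. We show that this fails for every $b$.

Let $\mathbb P(N=k)=2^{-k}$ for $k\ge1$. Given $N$, let $\xi$ equal $2^N$ or $-3\cdot2^N$ with probability $1/2$ each. The players learn $N$ at time $N$ and $\xi$ at time $N+1$. Put

$$L_t=Z_t=0,\quad U_t=2^{\lfloor t\rfloor}\qquad\text{for }t<N+1,$$

and let all pay-offs equal $\xi$ from time $N+1$ on. The pay-offs are ordered and right-continuous, and

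$$\mathbb E[U_t;N>t]=1,\qquad\mathbb E[\xi;N=k]=-1.$$

The set $\{N>t\}$ is an atom of $\mathcal F_t$. So every stopping time either is at least $N$, or, for some finite $t$, equals $t$ on $\{N>t\}$ and is at least $N$ elsewhere.

If $\gamma$ is of the second kind, then $R(N,\gamma)=1$. If $\gamma\ge N$, then $\mathbb E\Pi(\infty,\gamma)^+=\infty$, so $R(\infty,\gamma)\in\{b,\infty\}$. Hence $\overline V\ge1\wedge b$.

Given $\tau$, the event $\{\tau\ge k+1\}$ has conditional probability $0$ or $1$ given $N=k$. Let $I$ be the set of $k$ for which this probability is $1$. If $I$ is finite, then $R(\tau,\infty)=-|I|\le0$. If $I$ is infinite, then $\tau\ge N$, and

$$R(\tau,n_{\{N>n\}})=1-|I\cap[1,n]|\le0$$

for large $n$. Hence $\underline V\le0$.

The game therefore has no value if $b>0$. Subtracting a constant from all pay-offs gives a counterexample for any $b>-\infty$, and interchanging the players gives one for $b=-\infty$.

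5.2. *A game in which truncation changes the value.* Let $S$ be uniform on $(0,1)$ and observed at time $S$. Put $L_t=U_t=0$ and $Z_t=1$ for $t<S$, and let all pay-offs equal $1/S$ on $[S,\infty]$. Theorem 4.4 applies, since the pay-offs are nonnegative.

A stopping time $\gamma$ that is not identically zero satisfies $\gamma\wedge S=t\wedge S$ for some constant $t>0$. Therefore

$$R(\infty,\gamma)\ge\mathbb E[1/S;S\le t]=\infty,$$

and time $0$ is explosive. By stopping at $0$ with probability $1-p$ and never stopping otherwise, the buyer secures $1-p$. By stopping at $0$, the seller pays at most $1$. The value is thus $1$, although $L_0\vee U_0=0$.

Now truncate all pay-offs at a level $n$. With $\gamma=\delta v$ the seller pays at most $n\delta$ in expectation, so every truncated game has value $0$. Hence the value in Theorem 4.4 need not be the limit of the values of the bounded games covered by [8], even for nonnegative pay-offs.
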